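# Traces at characteristic points for function spaces of Hörmander vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Street proved that the trace map on Besov and Triebel–Lizorkin spaces adapted to Hörmander vector fields is a retraction near non-characteristic boundary points. He left open what happens at characteristic points. We describe the trace space, and construct one linear right inverse for the whole scale, under a much weaker condition on the blow-ups of the boundary. The condition holds at non-characteristic points, for every smooth hypersurface in step two, and at many characteristic points in every step. In step three it is necessary and sufficient for the existence of such a right inverse.

## 1. Introduction

### 1.1. Setting and previous results

Let $M$ be a compact smooth $n$-manifold without boundary, $n\ge2$, with a smooth positive density $dx$. Let $S=\{\rho=0\}$, where $\rho$ is smooth and real and $d\rho\neq0$ on $S$. Theorems A and B below are local, so for them compactness is only a convenience.

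Let $W_j$ be Hörmander vector fields with formal degrees $\deg W_j\in\{1,2,\dots\}$. Let $X_i$ list the $W_j$ and all their iterated commutators of formal degree $d_i\le m$. Here $m\ge\max\deg W_j$ is so large that the $X_i$ span $TM$. Write $B(x,\delta)$ for the Carnot–Carathéodory balls of $(X_i,d_i)$. For a word $\beta$ of length $|\beta|$ put
$$X^\beta=X_{\beta_1}X_{\beta_2}\cdots,\qquad \deg\beta=\sum_l d_{\beta_l},\qquad (\delta X)^\beta=\delta^{\deg\beta}X^\beta .$$

We use Street's adapted spaces [S2] on $M$: $\mathscr B^s_{p,q}$ for $1\le p,q\le\infty$, and $\mathscr F^s_{p,q}$ for $1<p<\infty$, $1<q\le\infty$. If all $\deg W_j=1$, then $\mathscr F^k_{p,2}$ is the horizontal Sobolev space $W^{k,p}$.

The *type* of $x\in S$ is the least $d_i$ with $X_i\rho(x)\ne0$. As in [S2], $x$ is *non-characteristic* if the type is constant near $x$.

**Street's theorem** [S2, §6]. *Near a non-characteristic point of type $\lambda$, let $V$ be a transverse field of degree $\lambda$. For $p>1$ and $s>L\lambda+\lambda/p$, the map $f\mapsto(V^lf|_S)_{l\le L}$ sends $\mathscr B^s_{p,q}$ and $\mathscr F^s_{p,q}$ onto products of Besov spaces of $S$. It has a bounded linear right inverse independent of $s,p,q$.*

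In [S2, §6.8], Street shows that this description fails at a characteristic point. His example is the parabola $y=x^2$ with the fields $\partial_x,x\partial_y$, and he notes that it is unclear how to characterize the image even there. The sequel [S3] also works only at non-characteristic points.

The best results I know at characteristic points are the following.

* Danielli, Garofalo and Nhieu [DGN] describe the traces of $W^{1,p}$ for $(\varepsilon,\delta)$-domains with an Ahlfors regular boundary measure. Saksman and Soto [SS] treat smoothness at most one in Ahlfors regular metric spaces.
* Monti and Morbidelli [MM], and Gerosa, Monti and Morbidelli [GMM], prove $W^{1,p}$ trace estimates for certain Grushin domains and for a plane in Martinet-type spaces.
* Bahouri, Chemin and Xu [BCX] treat certain hypersurfaces of the Heisenberg group whose characteristic set is a submanifold.
* Vodop'yanov and Pupyshev [VP] extend the Jonsson–Wallin theorem for $W^{k,p}$ to Ahlfors sets in Carnot groups, including smooth boundaries in step two. In theorems of this kind the datum is the complete jet, whose order is tied to $k$.

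We treat data of any fixed order $L$, including Dirichlet data, at arbitrarily high smoothness. We assume no group structure and no equiregularity.

### 1.2. Blow-ups

For $x\in M$ and $0<\delta\le1$, choose $i_1,\dots,i_n$ maximizing $|\det(\delta^{d_{i_k}}X_{i_k}(x))_k|$. With a small fixed $\eta>0$, the Nagel–Stein–Wainger chart is
$$\Phi_{x,\delta}(u)=\exp\Big(\eta\sum_ku_k\delta^{d_{i_k}}X_{i_k}\Big)x .$$
Let $D_r=\{u\in\mathbb R^n:|u|<r\}$, $D=D_1$ and $Q(x,\delta)=\Phi_{x,\delta}(D)$. Put $X_i^{x,\delta}=\Phi_{x,\delta}^*(\delta^{d_i}X_i)$, and for $x\in S$ put
$$\rho^{x,\delta}=\frac{\rho\circ\Phi_{x,\delta}}{\tau(x,\delta)},\qquad \tau(x,\delta)=\|\rho\circ\Phi_{x,\delta}\|_{C^1(\overline D)} .$$

A *blow-up at $x_0\in S$* is a limit $(\rho^\infty,X^\infty)$ in $C^\infty(\overline D)$ of $(\rho^{x_l,\delta_l},X^{x_l,\delta_l})$, where $S\ni x_l\to x_0$ and $\delta_l\to0$. We will see that $\rho^\infty$ is always a nonzero polynomial with $\rho^\infty(0)=0$.

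**Definition.** Let $\lambda\ge1$ be an integer. The point $x_0$ is *$\lambda$-admissible* if every blow-up at $x_0$ has the following property: each analytic germ at $0$ that vanishes on
$$Z_\lambda=\{u\in D:\rho^\infty(u)=0,\ X_i^\infty\rho^\infty(u)\ne0\text{ for some }i\text{ with }d_i\le\lambda\}$$
is divisible by $\rho^\infty$.

Singular blow-ups, such as $u_1u_2$, are allowed.

### 1.3. The trace space

Fix $\lambda\ge1$ and $L\ge0$, and put $\kappa=\kappa(p)=L\lambda+\lambda/p$. Let $\mathcal A$ be the set of words of length at most $L$ in the letters $i$ with $d_i\le\lambda$. For smooth $f$ let
$$Jf=(X^\alpha f|_S)_{\alpha\in\mathcal A}.$$
For $L=0$ this is $f|_S$. Near a non-characteristic point of type $\lambda$, the array $Jf$ and Street's data $(V^lf|_S)_{l\le L}$ determine each other through tangential differential operators.

Let $\sigma=dx/d\rho$ be the Leray measure on $S$. For an array $g=(g_\alpha)_{\alpha\in\mathcal A}$ of functions on $S$ and a set $G\subset M$, put
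$$d\mu_\delta=\sum_{d_i\le\lambda}\delta^{d_i}|X_i\rho|\,d\sigma,\qquad \|g\|_{G,\delta}=\Big\|\sum_\alpha\delta^{\deg\alpha}|g_\alpha|\Big\|_{L^p(S\cap G,\mu_\delta)} .$$
With $Q=Q(x,\delta)$ define
$$e_N(g;x,\delta)=\inf_P\big\{\|g-JP\|_{Q,\delta}+\delta^N\|P\|_{L^p(Q)}\big\}.$$
The infimum is over functions $P$ on $Q$ such that $P\circ\Phi_{x,\delta}$ is a polynomial of degree at most $N$. Let $\omega_N(g,\delta)$ be the supremum of $\|(e_N(g;x_\nu,\delta))_\nu\|_{\ell^p}$ over all $\delta$-separated sets $\{x_\nu\}\subset S$. For an integer $N>s$, the space $\mathbb B^s_{p,q}$ is defined by the norm
$$\|g\|_{\mathbb B^s_{p,q}}=\|g\|_{S,1}+\big\|\big(2^{js}\omega_N(g,2^{-j})\big)_{j\ge0}\big\|_{\ell^q}.$$

### 1.4. New results

**Theorem A.**

(a) *For every smooth $S$ and every $s>L\lambda+\lambda/p$, the map $J$ extends to bounded operators $\mathscr B^s_{p,q}\to\mathbb B^s_{p,q}$ and $\mathscr F^s_{p,q}\to\mathbb B^s_{p,p}$. The trace $Jf$ depends only on the restriction of $f$ to $\{\rho>0\}$.*

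(b) *Let $U\subset M$ be open, suppose that all points of $S\cap U$ are $\lambda$-admissible, and let $K\subset S\cap U$ be compact. There is a linear operator $E$, independent of $s,p,q$, defined on arrays supported in $K$ and with values supported in $U$. For all $s>L\lambda+\lambda/p$ it satisfies*
$$JEg=g,\qquad \|Eg\|_{\mathscr B^s_{p,q}}\lesssim\|g\|_{\mathbb B^s_{p,q}},\qquad \|Eg\|_{\mathscr F^s_{p,q}}\lesssim\|g\|_{\mathbb B^s_{p,p}} .$$

By the last assertion of (a), the theorem also holds for the spaces of restrictions to $\{\rho\ge0\}$. Near non-characteristic points these are Street's spaces on a manifold with boundary, by his extension theorem [S2, §5].

For $x\in S$ let $H_x(\xi)=\sum_{d_i=d_j=1}\xi_i\xi_jX_iX_j\rho(x)$ be the horizontal Hessian.

**Theorem B.** *A point $x_0\in S$ is $\lambda$-admissible in each of the following cases.*

1. *It is non-characteristic of type $\lambda$.*
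2. *We have $\lambda\ge\max\deg W_j$, and $x_0$ has type at most $2$. More generally, it suffices that for $x\in S$ near $x_0$,*
$$|(\delta X)^\beta\rho(x)|\le C\sum_i\delta^{d_i}|X_i\rho(x)|\qquad(1\le|\beta|\le m,\ 0<\delta\le1).\tag{1.1}$$
3. *We have $\lambda\ge\max\deg W_j$, and $H_{x_0}$ takes both signs.*

Case 1 recovers the retraction statement of Street's theorem, now including $p=1$ for Besov spaces. By case 2, Theorem A holds with $\lambda=1$ for **every smooth hypersurface** when the $W_j$ have degree one and step two. Condition (1.1) also holds for the plane $z=0$ and the fields $\partial_x,\ \partial_y+x^k\partial_z$. Indeed, for $\beta$ nonempty, $X^\beta z$ is a constant multiple of $x^{k+1-\deg\beta}$, and commutators produce all these powers.

The next theorem shows that some hypothesis is needed. We say that $S$ satisfies the *two-sided corkscrew condition* if there is $c>0$ such that both sets $B(x,\delta)\cap\{\pm\rho>0\}$ contain a ball of radius $c\delta$, for all $x\in S$ and $0<\delta\le1$.

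**Theorem C.** *Let all $\deg W_j=1$ and fix $1<p<\infty$. Consider the following statements.*

(i) *Every point of $S$ is $1$-admissible.*

(ii) *There is a map $E:C^\infty(S)\to C^\infty(M)$ with $Eg|_S=g$ and $\|E(f|_S)\|_{W^{k,p}}\le C_k\|f\|_{W^{k,p}}$ for all $k\ge1$ and all smooth $f$.*

(iii) *$S$ satisfies the two-sided corkscrew condition.*

*Then* (i)$\Rightarrow$(ii)$\Rightarrow$(iii). *The three statements are equivalent if each $x\in S$ has type at most $3$ or has $H_x\not\equiv0$. In particular, they are equivalent for every smooth hypersurface in step at most three.*

For example, take the Martinet fields $\partial_x,\ \partial_y+x^2\partial_z$. The surface $z=xy$ is admissible near $0$ by Theorem B(3). The surface $z=x^2+y^2$ violates (iii), because $|z|\lesssim\delta^3$ on $B(0,\delta)$. So no right inverse as in Theorem A exists for it.

Theorem A also answers Street's question about the parabola.

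**Corollary D.** *For the fields $\partial_x,x\partial_y$, identify $S=\{y=x^2\}$ with $\mathbb R$. Let $1<p<\infty$ and $N>s>1/p$, and put $I_{jk}=2^{-j}[k-2,k+2]$. A compactly supported $g$ is the trace of a function in $\mathscr F^s_{p,q}$ if and only if*
$$\int|g|^p|x|\,dx+\sum_{j\ge0}2^{j(sp-1)}\sum_{k\in\mathbb Z}\ \inf_{\deg P\le N}\int_{I_{jk}}|g-P|^p|x|\,dx<\infty .\tag{1.2}$$

So the trace space is a Besov space of order $s-1/p$ with weight $|x|$.

I do not describe the trace space at non-admissible points, and I do not claim that admissibility is necessary outside the cases in Theorem C. Street's lifting operator is also bounded for $s\le\kappa$, a range not considered here.

Several ingredients are borrowed. The modulus $\omega_N$ follows Brudnyi's theory of local approximation (see [Sh]). Lemma 4.1 rests on a uniform Bernstein inequality in the spirit of Fefferman–Narasimhan [FN] and Roytwarf–Yomdin [RY], proved by Bautin's ideal argument. Lemma 3.2 uses an idea of Frazier and Jawerth [FJ], and §6 is a Mittag-Leffler argument.

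## 2. Preliminaries

### 2.1. Scaling

We use the following facts from [NSW] and [S1]. They hold uniformly in $x\in M$ and $0<\delta\le1$.

* The balls are doubling. The map $\Phi_{x,\delta}$ is a diffeomorphism from a neighbourhood of $\overline D$ into $B(x,\delta)$, with Jacobian comparable to $|B(x,\delta)|$.
* The fields $X_i^{x,\delta}$ are bounded in $C^\infty(\overline D)$ and span uniformly.

Consequently, the image under $\Phi_{x,\delta}$ of a Euclidean ball in $D$ with centre $u$ and radius $r$ contains $B(\Phi_{x,\delta}(u),cr\delta)$.

Write $\delta_k=2^{-k}$ and
$$[h]_{\delta,a}=\sum_{|\beta|\le a}|(\delta X)^\beta h|,\qquad \|h\|_{k,a}=\|[h]_{\delta_k,a}\|_{L^p(M)} .$$
For $\delta\le\delta'\le1$ and $Q=Q(x,\delta)$, the embedding $W^{n,1}(D)\subset C(\overline D)$ gives
$$\sup_Q[h]_{\delta',a}\lesssim|Q|^{-1}\int_Q[h]_{\delta',a+n}.\tag{2.1}$$

**Partitions of unity.** Let $K'\subset S$ be compact and $0<r\le1$. Take a maximal $cr\delta/2$-separated set $\{x_\nu\}\subset K'$. By doubling, it splits into boundedly many $\delta$-separated sets, and the sets $Q(x_\nu,\delta)$ have bounded overlap.

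Fix $\zeta\in C_c^\infty(D_r)$ equal to $1$ on $D_{r/2}$. Put $\zeta_\nu=\zeta\circ\Phi_{x_\nu,\delta}^{-1}$ and $\phi_\nu=\zeta_\nu\prod_{\nu'<\nu}(1-\zeta_{\nu'})$. Then $\sum\phi_\nu=1$ near $K'$, and $[\phi_\nu]_{\delta,a}\le C_{a,r}$.

**Lemma 2.1.** *Let $\delta\le\delta'\le1$ and $\theta=\delta/\delta'$. Let $P$ be the Taylor polynomial of degree $N$ of $h\circ\Phi_{x,\delta}$ at $0$. For $a\ge1$,*
$$\|h\circ\Phi_{x,\delta}-P\|_{C^a(\overline D)}+\theta^N\|P\|_{C^0(\overline D)}\lesssim\theta^N\sup_{Q(x,\delta)}[h]_{\delta',(N+1)a}.$$

*Proof.* Normalize the supremum to be $1$. Then $P$ and the remainder are $O(1)$ in $C^{(N+1)a}$. The curve $t\mapsto\Phi_{x,\delta}(tu)$ is an integral curve of $\eta\sum u_k\delta^{d_{i_k}}X_{i_k}$. So Taylor's formula in $t$ shows that the remainder is $O(\theta^{N+1})$ in $C^0$. Interpolate between the two bounds. ∎

**The rescaled defining function.** The map $(x,t)\mapsto\rho(\exp(\sum t_kX_{i_k})x)$ is smooth. Hence the derivatives of order $k$ of $\rho\circ\Phi_{x,\delta}$ are $O(\delta^k)$. For $x\in S$, Taylor's formula gives
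$$\delta^m\lesssim\sum_i\delta^{d_i}|X_i\rho(x)|\approx|\nabla(\rho\circ\Phi_{x,\delta})(0)|\lesssim\tau(x,\delta)\lesssim\sum_{1\le|\beta|\le m}|(\delta X)^\beta\rho(x)|+\delta^{m+1}.\tag{2.2}$$
Therefore
$$\|\nabla^k\rho^{x,\delta}\|_{C^0(\overline D)}\lesssim\delta^k/\tau(x,\delta)\lesssim\delta^{k-m}.\tag{2.3}$$
Since $\|\rho^{x,\delta}\|_{C^1}=1$, interpolation shows that the functions $\rho^{x,\delta}$ are bounded in $C^\infty(\overline D)$. Thus every sequence $(x_l,\delta_l)$ with $x_l\in S$ and $\delta_l\to0$ has a subsequence that gives a blow-up. By (2.3), $\rho^\infty$ is a nonzero polynomial of degree at most $m$.

### 2.2. Function spaces

Let $(\mathscr A,\mathcal V)$ be $(\mathscr B,\ell^q(L^p))$ or $(\mathscr F,L^p(\ell^q))$. We need the following properties of Street's elementary families of smoothing operators $(\Theta_j)_{j\ge0}$ [S2, §§5.2, 5.3, 5.5, 5.8]. The bounds are uniform over bounded sets of such families.

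* The $\Theta_j$ are bounded on $L^p$, uniformly in $j$ and $1\le p\le\infty$. The map $(f_j)\mapsto(\Theta_jf_j)$ is bounded on $\mathcal V$.
* The family $(\delta_jX)^\beta\Theta_j$ is elementary. For each $a$ there are elementary families $\Theta_{j,\beta}$ with $\Theta_j=\sum_{|\beta|\le a}\delta_j^{a-|\beta|}\Theta_{j,\beta}(\delta_jX)^\beta$.
* The space $\mathscr A^s_{p,q}$ is defined by the finiteness of the seminorms $\|(2^{js}\Theta_jf)\|_{\mathcal V}$, and these seminorms are continuous. There is an elementary family $\Delta_j$ whose seminorm is the norm, with $\sum\Delta_j=I$ both in $C^\infty$ and in distributions.

On $\mathscr B^s_{p,q}$, $s>0$, we use the equivalent norm $\|(2^{ks}\|\Delta_kf\|_{k,\lceil s\rceil+1})\|_{\ell^q}$. With this choice, all Besov space estimates below are *locally uniform*. This means that their constants are bounded when $(s,1/p,1/q)$ stays in a compact subset of the stated range.

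**Lemma 2.2.** *Let $s>0$ and $a\ge s+1$. For smooth $h_k$ and for $f\in\mathscr A^s_{p,q}$,*
$$\Big\|\sum_k h_k\Big\|_{\mathscr A^s_{p,q}}\lesssim\|(2^{ks}[h_k]_{\delta_k,a})\|_{\mathcal V},\qquad \|(2^{ks}[\Delta_kf]_{\delta_k,a})\|_{\mathcal V}\lesssim\|f\|_{\mathscr A^s_{p,q}} .$$

*Proof.* If the first right-hand side is finite, the series converges in $L^p$. For $k\le j$ and $|\beta|\le a$ we have $\delta_j^{a-|\beta|}|(\delta_jX)^\beta h|\le2^{-a(j-k)}[h]_{\delta_k,a}$. Hence, for every elementary family and every $l\in\mathbb Z$,
$$\|(2^{js}\Theta_jh_{j-l})_j\|_{\mathcal V}\lesssim2^{ls-a\max(l,0)}\|(2^{ks}[h_k]_{\delta_k,a})\|_{\mathcal V}.$$
Summing over $l$ gives the first inequality. The second is the continuity of the seminorms. Its local uniformity follows from the last display with $h_k=\Delta_kf$, $\Theta_j=(\delta_jX)^\beta\Delta_j$, and $\lceil s\rceil+1$ in place of $a$. ∎

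In particular, multiplication by a smooth function is bounded on these spaces.

## 3. The trace operator

In this section $S$ is arbitrary. In the chart $\Phi_{x,\delta}$, the measure $\mu_\delta$ equals the Jacobian times
$$\tilde\mu=\frac{\sum_{d_i\le\lambda}|X_i^{x,\delta}\rho^{x,\delta}|}{|\nabla\rho^{x,\delta}|}\ \mathcal H^{n-1}\big|_{\{\rho^{x,\delta}=0\}\cap D}.\tag{3.1}$$

**Lemma 3.1.** *Uniformly in $x\in S$ and $0<\delta\le1$, we have $\tilde\mu(D)\lesssim1$, that is, $\mu_\delta(Q(x,\delta))\lesssim|Q(x,\delta)|$. Moreover, $Q(x,\delta)$ contains a ball of radius $c\delta$ whose distance from $S$ is at least $c\delta$.*

*Proof.* The first claim is trivial when $\delta$ is bounded below. The density in (3.1) is bounded. So it suffices to bound the area of the zero set along a sequence $\rho_l$ converging to a blow-up $\rho^\infty$.

Let $k=\deg\rho^\infty$. Choose a basis $v_1,\dots,v_n$ with $\partial_{v_i}^k\rho^\infty\ne0$ for every $i$. For large $l$, the function $\partial_{v_i}^k\rho_l$ has no zero in $D$. By Rolle's theorem, each line parallel to $v_i$ meets $\{\rho_l=0\}\cap D$ at most $k$ times. The area formula for the $n$ projections now bounds the area.

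For the second claim, $\rho^{x,\delta}$ has $C^1$ norm one and bounded $C^2$ norm. Hence $\sup|\rho^{x,\delta}|\gtrsim1$, and $\rho^{x,\delta}$ has no zero in some Euclidean ball of fixed radius in $D$. Apply §2.1. ∎

For $k\le j$, smooth $h$, and a suitable $a=a(N,L)$, we have
$$\|g\|_{S,\delta_j}\le\|g\|_{S,\delta_k}\le2^{\kappa(j-k)}\|g\|_{S,\delta_j},\qquad \|Jh\|_{S,\delta_j}\lesssim\|h\|_{j,L+n},\tag{3.2}$$
$$\omega_N(g,\delta_j)\lesssim\|g\|_{S,\delta_j},\qquad \omega_N(Jh,\delta_j)\lesssim2^{-N(j-k)}\|h\|_{k,a}.\tag{3.3}$$
The first part of (3.2) follows from the definitions. The second follows from Lemma 3.1 and (2.1), summed over a cover of $S$ with bounded overlap. For the first part of (3.3), take $P=0$. For the second, take the Taylor polynomial of Lemma 2.1 and use Lemma 3.1 and (2.1) again. Note also that $\omega_N(\cdot,\delta)$ is a seminorm.

Let $s>\kappa$ and $f\in\mathscr B^s_{p,q}$. By (3.2), the series $Jf:=\sum_kJ\Delta_kf$ converges in $L^p(\mu_1)$. For smooth $f$ it gives the classical trace. By (3.2) and (3.3),
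$$\omega_N(Jf,\delta_j)\lesssim\sum_{k\le j}2^{-N(j-k)}\|\Delta_kf\|_{k,a}+\sum_{k>j}2^{\kappa(k-j)}\|\Delta_kf\|_{k,a}.\tag{3.4}$$
Since $\kappa<s<N$, Young's inequality and Lemma 2.2 show that $J:\mathscr B^s_{p,q}\to\mathbb B^s_{p,q}$ is bounded.

A series $\sum h_k$ as in Lemma 2.2 converges in $\mathscr B^t_{p,q}$ for $\kappa<t<s$. Hence $J\sum h_k=\sum Jh_k$. The trace is also defined on $\mathscr F^s_{p,q}$, because $\mathscr F^s_{p,q}\subset\mathscr B^s_{p,\infty}$.

**Lemma 3.2.** *There is a linear operator $\Xi$ such that, for $s>\kappa$, we have $J\Xi=J$ and $\Xi$ is bounded as a map*
$$\mathscr B^s_{p,q}\to\mathscr B^s_{p,q},\qquad \mathscr F^s_{p,q}\to\mathscr B^s_{p,p},\qquad \mathscr B^s_{p,p}\to\mathscr F^s_{p,q}.$$

*Proof.* Take the partition of unity with $K'=S$, $r=1$ and $\delta=\delta_k$. Let $\chi_k$ be its sum and let $Q_{k\nu}$ be its sets. Put $\Xi f=\sum\chi_k\Delta_kf$. Since $\chi_k=1$ near $S$, we have $J\Xi=J$. The first bound follows from Lemma 2.2.

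The balls $G_{k\nu}\subset Q_{k\nu}$ given by Lemma 3.1 satisfy $|G_{k\nu}|\approx|Q_{k\nu}|$. Their points are at distance about $\delta_k$ from $S$, so they have bounded overlap in $(k,\nu)$ jointly. For $F\ge0$ and $1<t<\infty$, the Hardy–Littlewood maximal theorem gives
$$\sum_{k,\nu}|Q_{k\nu}|\Big(\frac1{|Q_{k\nu}|}\int_{Q_{k\nu}}F\Big)^t\lesssim\sum_{k,\nu}\int_{G_{k\nu}}(\mathcal MF)^t\lesssim\|F\|_t^t.\tag{3.5}$$
Take $t=p$ and $F=\sup_k2^{ks}[\Delta_kf]_{\delta_k,a+n}$. By (2.1) and Lemma 2.2, this gives the second bound.

The dual of (3.5) with $t=p'$ states that, for $c_{k\nu}\ge0$,
$$\Big\|\sum c_{k\nu}1_{Q_{k\nu}}\Big\|_p^p\lesssim\sum c_{k\nu}^p|Q_{k\nu}|.$$
Take $c_{k\nu}=2^{ks}\sup_{Q_{k\nu}}[\Delta_kf]_{\delta_k,a}$. By (2.1) and Lemma 2.2, this gives the third bound. ∎

It follows that $J=J\Xi:\mathscr F^s_{p,q}\to\mathbb B^s_{p,p}$ is bounded.

It remains to show that the trace is one-sided. At $\mu_1$-almost every point of $S$ we have $X_i\rho\ne0$ for some $i$ with $d_i\le\lambda$. Near such a point use the coordinates $(y,t)\mapsto e^{tX_i}y$, $y\in S$. The one-dimensional Sobolev inequality on $t$-intervals of length about $2^{-kd_i}$ gives
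$$\sup_t\|X^\alpha\Delta_kf(\cdot,t)\|_{L^p(dy)}\lesssim2^{k\kappa}\|\Delta_kf\|_{k,L+1}\qquad(\alpha\in\mathcal A).$$
So $t\mapsto X^\alpha f(\cdot,t)$ is continuous with values in $L^p$, and its value at $t=0$ is $(Jf)_\alpha$. Thus $Jf$ is determined by either side of $S$. This proves Theorem A(a).

## 4. A local lifting lemma

This is the only step of the proof of Theorem A that uses admissibility.

**Lemma 4.1.** *Let $K'\subset S$ be a compact set of $\lambda$-admissible points, and let $N\ge1$. There are $r,\delta_*>0$ with the following property. For $x\in K'$ and $\delta\le\delta_*$, put $Q=Q(x,\delta)$ and $Q'=\Phi_{x,\delta}(D_r)$. There is a linear map $\Lambda=\Lambda_{x,\delta}$ from $\mu_\delta$-integrable arrays on $S\cap Q$ to $C^\infty(Q')$ such that, for all $a$,*
$$|Q|^{1/p}\sup_{Q'}[\Lambda g]_{\delta,a}\le C_a\|g\|_{Q,\delta},\qquad \|g-J\Lambda g\|_{Q',\delta}\le C\,e_N(g;x,\delta).\tag{4.1}$$
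*The constants do not depend on $x$, $\delta$ or $p\in[1,\infty]$.*

*Proof.* The set of blow-ups arising from sequences in $K'$ is compact in $C^\infty(\overline D)$. The data $(\rho^{x,\delta},X^{x,\delta})$ approach this set as $\delta\to0$, uniformly in $x\in K'$. So it suffices to prove the lemma for those $(x,\delta)$ whose data lie in a small neighbourhood of one blow-up $(\rho^\infty,X^\infty)$. We then take a finite subcover and the least $r$.

We work in the chart. There $g$ becomes $\tilde g=(\delta^{\deg\alpha}g_\alpha\circ\Phi_{x,\delta})_\alpha$, and $J$ becomes $\tilde JR=((X^{x,\delta})^\alpha R)_\alpha$, restricted to $\{\rho^{x,\delta}=0\}$. Let $\pi^{x,\delta}$ be the Taylor polynomial of $\rho^{x,\delta}$ at $0$ of degree $N+m$. It is close to $\rho^\infty$, and by (2.3)
$$\|\rho^{x,\delta}-\pi^{x,\delta}\|_{C^L(\overline D)}\lesssim\delta^N.\tag{4.2}$$

*Step 1: division.* After a rotation, $\rho^\infty(0,\dots,0,u_n)$ vanishes at $0$ to a finite order $k\ge1$. Regard the coefficients of a polynomial $\pi$ of degree at most $N+m$ as extra variables, and apply the Weierstrass division theorem at $(u,\pi)=(0,\rho^\infty)$. For every polynomial $P$ of degree at most $N$ we get
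$$P=G_{\pi,P}\,\pi^{L+1}+R_{\pi,P}.$$
Here $G$ and $R$ are holomorphic in $(u,\pi)$ near $(0,\rho^\infty)$ and linear in $P$. The remainder $R$ is a polynomial in $u_n$ of degree less than $k(L+1)$. Let $V_\pi=\{R_{\pi,P}:\deg P\le N\}$. This is a vector space of bounded dimension.

*Step 2: finitely many Taylor coefficients control $R$.* Put $w=(\pi,P)$ and write $R=\sum_\gamma c_\gamma(w)u^\gamma$. Consider the Noetherian local ring of holomorphic germs in $(u,w)$ at $(0,\rho^\infty,0)$, with maximal ideal $\mathfrak m$. The ideal $\mathcal I$ generated by all the $c_\gamma$ is generated by those with $|\gamma|\le\Gamma$, for some $\Gamma$.

We have $R\in\mathcal I+\mathfrak m^l$ for every $l$. By Krull's intersection theorem, $R\in\mathcal I$. So $R=\sum_{|\gamma|\le\Gamma}c_\gamma(w)F_\gamma(u,w)$ with $F_\gamma$ holomorphic. Hence there is $r\in(0,1/2)$ such that, for $\pi$ near $\rho^\infty$,
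$$\|R\|_*:=\sup_{u\in\mathbb C^n,\ |u|<2r}|R(u)|\le C\max_{|\gamma|\le\Gamma}|\partial^\gamma R(0)|\qquad(R\in V_\pi).\tag{4.3}$$
This holds first for small $P$, and then for all $P$ by linearity. We also take $r$ so small that $\|G_{\pi,P}\|_*\lesssim\|P\|$, where $\|P\|$ is any fixed norm on the polynomials of degree at most $N$.

*Step 3: a Bernstein inequality.* We claim that, if the data are close enough to $(\rho^\infty,X^\infty)$, then
$$\|R\|_*\le C\int_{D_r}|\tilde JR|\,d\tilde\mu\qquad(R\in V_{\pi^{x,\delta}}).\tag{4.4}$$

Suppose not. Then there are data converging to $(\rho^\infty,X^\infty)$, and corresponding $R_l$ with $\|R_l\|_*=1$, for which the integrals tend to $0$. By Montel's theorem, a subsequence converges locally uniformly on the complex ball to a holomorphic $R_\infty$. This limit is a polynomial in $u_n$ of degree less than $k(L+1)$. It is nonzero by (4.3).

Let $z\in Z_\lambda\cap D_r$. Then $\nabla\rho^\infty(z)\ne0$, so near $z$ the zero sets are graphs converging smoothly to $\{\rho^\infty=0\}$. The densities in (3.1) converge there to a positive function. Therefore $(X^\infty)^\alpha R_\infty(z)=0$ for all $\alpha\in\mathcal A$.

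Suppose that $R_\infty=(\rho^\infty)^jF$ as germs at $0$, with $0\le j\le L$. At a point $z\in Z_\lambda$ near $0$, choose $i$ with $d_i\le\lambda$ and $X_i^\infty\rho^\infty(z)\ne0$. Then
$$0=(X_i^\infty)^jR_\infty(z)=j!\,\big(X_i^\infty\rho^\infty(z)\big)^jF(z).$$
So $F$ vanishes on $Z_\lambda$, and admissibility shows that $\rho^\infty$ divides $F$. By induction, $(\rho^\infty)^{L+1}$ divides $R_\infty$. Uniqueness in the Weierstrass division theorem now gives $R_\infty=0$. This contradiction proves (4.4).

*Step 4: least squares.* Put $\pi=\pi^{x,\delta}$. By (4.4), there is a basis $R_i$ of $V_\pi$ such that the arrays $\tilde JR_i$ are orthonormal in $L^2(D_r,\tilde\mu)$. By (4.4) and Lemma 3.1, $\|R_i\|_*\lesssim1$. Define
$$\Lambda\tilde g=\sum_i\langle\tilde g,\tilde JR_i\rangle_{L^2(D_r,\tilde\mu)}R_i .$$
Cauchy's estimates give $\|\Lambda\tilde g\|_{C^a(D_r)}\le C_a\|\tilde g\|_{L^1(\tilde\mu)}$. Since $\tilde\mu(D)\lesssim1$, this implies the first inequality in (4.1). Also, $\Lambda\tilde JR=R$ for $R\in V_\pi$.

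For a polynomial $P$ of degree at most $N$, write
$$P=G_{\pi,P}(\rho^{x,\delta})^{L+1}+R_{\pi,P}+\epsilon,\qquad \epsilon=G_{\pi,P}\big(\pi^{L+1}-(\rho^{x,\delta})^{L+1}\big).$$
By (4.2), $\|\epsilon\|_{C^L(D_r)}\lesssim\delta^N\|P\|$. The map $\tilde J$ annihilates the first term. So on $D_r$,
$$(I-\tilde J\Lambda)\tilde g=(I-\tilde J\Lambda)(\tilde g-\tilde JP+\tilde J\epsilon).$$
The operator $I-\tilde J\Lambda$ is bounded on $L^p(D_r,\tilde\mu)$. Rescaling and taking the infimum over $P$ gives the second inequality in (4.1). ∎

## 5. Right inverses for bounded smoothness

In §§5–6, all points of $S\cap U$ are $\lambda$-admissible.

For $\psi\in C^\infty(M)$ and an array $g$, define $\psi g$ by Leibniz's rule:
$$(\psi g)_\alpha=\sum(X^{\alpha'}\psi)g_{\alpha''},$$
summed over the splittings of $\alpha$ into two complementary subwords. Then $J(\psi f)=\psi Jf$.

**Proposition 5.1.** *Let $K\subset S\cap U$ be compact, let $\ell\ge1$ be an integer, and put $N=2\ell+1$. There is a linear operator $E_K$ on arrays supported in $K$, with values supported in a fixed compact subset of $U$, such that*
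$$JE_Kg=g,\qquad \|E_Kg\|_{\mathscr B^s_{p,q}}\lesssim\|g\|_{\mathbb B^s_{p,q}}$$
*for all $p,q$ and $\kappa<s\le\ell$. The norm on the right is defined with this $N$.*

*Proof.* Choose $\varepsilon>0$ such that the closed $\varepsilon$-neighbourhood of $K$ lies in $U$. Let $K'$ be the intersection of this neighbourhood with $S$. Take $r$ and $\delta_*$ from Lemma 4.1. For $\delta_j\le\delta_*$, use the partition of unity of §2.1 to define
$$T_jg=\sum_\nu\phi_\nu\,\Lambda_{x_\nu,\delta_j}g .$$
The function $T_jg$ is supported within distance $2\delta_j$ of the support of $g$. If $g$ is supported in $K'$, then
$$g-JT_jg=\sum_\nu\phi_\nu(g-J\Lambda_{x_\nu,\delta_j}g).$$
So (4.1) gives, for such $g$,
$$\|T_jg\|_{j,a}\le C_a\|g\|_{S,\delta_j},\qquad \|g-JT_jg\|_{S,\delta_j}\le C\omega_N(g,\delta_j).\tag{5.1}$$

Fix $j_0$ with $\delta_{j_0}\le\min(\delta_*,\varepsilon/4)$. Put $j_i=j_0+bi$, where the integer $b\ge1$ will be chosen below. For $g$ supported in $K$ define
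$$g_0=g,\qquad h_i=T_{j_i}g_i,\qquad g_{i+1}=g_i-Jh_i,\qquad \epsilon_i=\|g_i\|_{S,\delta_{j_i}} .$$
All supports stay within distance $4\delta_{j_0}\le\varepsilon$ of $K$, so (5.1) applies at every step. Since $g_i=g-\sum_{l<i}Jh_l$, the estimates (3.2), (3.3) and (5.1) give
$$\epsilon_{i+1}\le C\omega_N(g_i,\delta_{j_i})\le C\omega_N(g,\delta_{j_i})+C'\sum_{l<i}2^{-Nb(i-l)}\epsilon_l .$$
Here $C'$ does not depend on $b,s,p,q$.

Multiply this inequality by $2^{sj_{i+1}}$. The last sum becomes a convolution of the sequence $(2^{sj_l}\epsilon_l)$ with a kernel of total mass
$$C'2^{sb}\sum_{d\ge1}2^{-(N-s)bd}\le2C'2^{-(N-2s)b}\le2C'2^{-b}.$$
Choose $b$ so that this is at most $1/2$. Take $\ell^q$ norms over finite ranges of $i$ and absorb the convolution term. This gives
$$\|(2^{sj_i}\epsilon_i)_i\|_{\ell^q}\lesssim\|g\|_{\mathbb B^s_{p,q}}.$$

By (5.1) and Lemma 2.2, $E_Kg=\sum_ih_i$ satisfies the stated bound. By (3.2), $\|g_i\|_{S,1}\le2^{\kappa j_i}\epsilon_i\to0$. Hence $JE_Kg=g$. The construction is linear and does not depend on $s,p,q$. ∎

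Let $\mathbb T^s_{p,q}=J\mathscr B^s_{p,q}$, with the quotient norm. The modulus $\omega_N$ decreases as $N$ increases. So Proposition 5.1 with $\ell$ large, together with Theorem A(a), shows that for *every* integer $N>s$,
$$\|g\|_{\mathbb T^s_{p,q}}\approx\|g\|_{\mathbb B^s_{p,q}}\qquad\text{for $g$ supported in }K.\tag{5.2}$$

## 6. One right inverse for all parameters

In this section, an operator is a single map defined on a union of spaces, linear on each of them, with locally uniform bounds.

Let $\psi\in C_c^\infty(U)$. Call $E$ a *$\psi$-lifting of order $\ell$* if:

* $E:\mathbb T^s_{p,q}\to\mathscr B^s_{p,q}$ is bounded for $\kappa<s\le\ell$, and $JEg=\psi g$;
* there is a compact set $K_E\subset U$ such that $\chi E=E\chi=E$ whenever $\chi\in C^\infty(M)$ equals $1$ near $K_E$.

Such liftings exist for every $\psi$ and $\ell$. Indeed, take $g\mapsto E_K(\psi g)$ with $K=S\cap\operatorname{supp}\psi$.

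**Lemma 6.1.** *Let $\ell\ge L\lambda+\lambda$, and let $E$ be a $\psi$-lifting of order $\ell+1$. There is a $\psi$-lifting $E''$ of order $\ell+2$ such that*
$$\|E''-E\|_{\mathbb T^s_{p,q}\to\mathscr B^s_{p,q}}\le2^{-\ell}\qquad\text{whenever }\kappa+1/\ell\le s\le\ell.\tag{6.1}$$

*Proof.* Put $\Pi=EJ$. For $\kappa<t\le\ell+1$, the operator $\Pi$ is bounded on $\mathscr B^t_{p,q}$. By Lemma 2.2, for every $a$,
$$\|\Delta_j\Pi\Delta_kf\|_{j,a}\lesssim2^{-jt}\|\Delta_kf\|_{\mathscr B^t_{p,q}}\lesssim2^{-t(j-k)}\|\Delta_kf\|_{k,\ell+2}.\tag{6.2}$$
For an integer $b\ge1$ define
$$\Pi_b=\sum_j\sum_{k\ge j-b}\Delta_j\Pi\Delta_k .$$
Given any $s>\kappa$, use (6.2) with $t=\min\{(s+\kappa)/2,\ell+1\}<s$. Young's inequality and Lemma 2.2 show that $\Pi_b$ is bounded on $\mathscr B^s_{p,q}$. Thus $\Pi_b$ is bounded for *all* $s>\kappa$.

In the range of (6.1) we have $\Pi-\Pi_b=\sum_j\sum_{k<j-b}\Delta_j\Pi\Delta_k$. Now (6.2) with $t=\ell+1$ gives $\|\Pi-\Pi_b\|\lesssim2^{-b}$, uniformly in that range.

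Choose $\chi,\chi'\in C_c^\infty(U)$ with $\chi=1$ near $K_E\cup\operatorname{supp}\psi$ and $\chi'=1$ near $\operatorname{supp}\chi$. Let $E'$ be a $\chi'$-lifting of order $\ell+2$. Set
$$A_b=\chi\Pi_bE',\qquad E''g=A_bg+E'(\psi g-JA_bg).$$
The array $\psi g-JA_bg$ is supported in $\operatorname{supp}\chi$, so $JE''g=\psi g$. Hence $E''$ is a $\psi$-lifting of order $\ell+2$, with $K_{E''}=K_{E'}\cup\operatorname{supp}\chi$.

As $b\to\infty$,
$$A_b\to\chi EJE'=\chi E\chi'=E$$
in operator norm, uniformly in the range of (6.1). Therefore $\psi-JA_b\to0$ and $E''\to E$. Take $b$ large. ∎

**Proof of Theorem A(b).** Take $\psi\in C_c^\infty(U)$ equal to $1$ near $K$, and iterate Lemma 6.1. For each $(s,p,q)$ with $s>\kappa$, the resulting sequence of liftings is eventually defined on $\mathbb T^s_{p,q}$, and it is Cauchy in operator norm. The limits agree on intersections of these spaces, because they are also limits in $L^1(M)$.

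We obtain a single operator $E_\infty$, bounded $\mathbb T^s_{p,q}\to\mathscr B^s_{p,q}$ for all $s>\kappa$, with $JE_\infty g=\psi g$. By (5.2) and Lemma 3.2, the operator $E=\psi\,\Xi E_\infty$ has all the required properties. ∎

## 7. The geometry of admissible points

**Lemma 7.1.** *Let $\lambda\ge\max\deg W_j$. Suppose that for each blow-up at $x_0$, either $\nabla\rho^\infty(0)\ne0$ or $\rho^\infty$ is a quadratic form taking both signs. Then $x_0$ is $\lambda$-admissible.*

*Proof.* The fields $X_i^\infty$ span, and they are commutators of the limit fields $W_j^\infty$. So the $W_j^\infty$ cannot all be tangent to an open piece of a hypersurface. Hence $Z_\lambda$ is dense in $\{\rho^\infty=0,\ \nabla\rho^\infty\ne0\}$, and a germ $F$ that vanishes on $Z_\lambda$ vanishes on this larger set. If $\nabla\rho^\infty(0)\neq0$, it follows that $\rho^\infty$ divides $F$.

In the other case, a linear change of variables gives $\rho^\infty=u_n^2-\varphi(u')$, where $\varphi>0$ on a nonempty open cone. By Weierstrass division,
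$$F=G\rho^\infty+F_1(u')u_n+F_0(u').$$
On the cone, near $0$, we have $F_0\pm F_1\sqrt\varphi=0$. So the analytic germs $F_0$ and $F_1$ vanish identically. ∎

**Lemma 7.2.** *Suppose that $x_0$ has type at most $3$, or that $H_{x_0}\not\equiv0$. Then every blow-up at $x_0$ with $\nabla\rho^\infty(0)=0$ is a quadratic form. If $H_{x_0}$ takes both signs, so does this form.*

*Proof.* Write $\tau_l=\tau(x_l,\delta_l)$. The hypothesis $\nabla\rho^\infty(0)=0$ means that $|\nabla(\rho\circ\Phi_{x_l,\delta_l})(0)|=o(\tau_l)$. If the type is at most $3$, then (2.2) gives $\delta_l^3=o(\tau_l)$.

For the other case, note that
$$\Big(\sum_{d_i=1}\xi_iX_i^{x_l,\delta_l}\Big)^2\rho^{x_l,\delta_l}(0)=\frac{\delta_l^2}{\tau_l}H_{x_l}(\xi).\tag{7.1}$$
The left side is bounded. So $H_{x_0}\not\equiv0$ gives $\tau_l\gtrsim\delta_l^2$, and again $\delta_l^3=o(\tau_l)$. In both cases (2.3) gives $\deg\rho^\infty\le2$, so $\rho^\infty$ is a quadratic form.

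Finally, $\tau_l\lesssim|\nabla(\rho\circ\Phi_{x_l,\delta_l})(0)|+\delta_l^2$, so $\tau_l\lesssim\delta_l^2$. Passing to the limit in (7.1) proves the last claim. ∎

**Proof of Theorem B.** In case 1, the fields of degree less than $\lambda$ are tangent to $S$ near $x_0$. So $X^\beta\rho=0$ there whenever $\deg\beta<\lambda$, and (2.2) gives $\tau\lesssim\delta^\lambda$. If $d_i=\lambda$ and $X_i\rho(x_0)\ne0$, it follows that $X_i^\infty\rho^\infty(0)\ne0$. Thus $\nabla\rho^\infty(0)\neq0$ and $Z_\lambda=\{\rho^\infty=0\}$ near $0$, which gives admissibility.

In case 2, type at most $2$ implies (1.1), because the right side of (1.1) is then at least $c\delta^2$. By (1.1) and (2.2), $\tau\approx|\nabla(\rho\circ\Phi_{x,\delta})(0)|$. So $\nabla\rho^\infty(0)\ne0$, and Lemma 7.1 applies.

Case 3 follows from Lemmas 7.1 and 7.2. ∎

**Proof of Theorem C.**

(i)$\Rightarrow$(ii). Apply Theorem A with $\lambda=1$, $L=0$, $U=M$ and $K=S$ to the spaces $\mathscr F^k_{p,2}=W^{k,p}$. For smooth $g$, the function $Eg$ lies in every $W^{k,p}$, so it is smooth. It equals $g$ at $\mu_1$-almost every point. By Hörmander's condition, $\mu_1$ has full support in $S$, so $Eg|_S=g$.

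(iii)$\Rightarrow$(i), under the extra hypothesis. By (iii) and §2.1, both sets $\{\pm\rho^{x,\delta}>0\}\cap D$ have measure bounded below. The zero set of $\rho^\infty$ is a null set, so every blow-up takes both signs. Apply Lemmas 7.2 and 7.1.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails, say for the side $\{\rho<0\}$. Then there are $x_l\in S$, $\delta_l\le1$ and $c_l\to0$ such that $B(x_l,\delta_l)\cap\{\rho<0\}$ contains no ball of radius $c_l\delta_l$. Replacing $(\delta_l,c_l)$ by $(\sqrt{c_l}\,\delta_l,\sqrt{c_l})$, we may assume that $\delta_l\to0$.

Write $\Phi_l$, $Q_l$, $\rho_l$, $W^l$ for the corresponding rescaled objects. Pass to a subsequence that gives a blow-up. By §2.1, $\rho^\infty\ge0$ on $D$. We may also assume that the sets $Z_l=\{\rho_l=0\}\cap\overline D$ converge in the Hausdorff metric to a set $Z\ni0$.

Choose $z\in Z\cap D$ at which the order of vanishing $k\ge1$ of $\rho^\infty$ is least. Choose a unit vector $e$ with $\partial_e^k\rho^\infty(z)\ne0$. The polynomial $v=\partial_e^{k-1}\rho^\infty$ vanishes on $Z\cap D$, and $\partial_ev(z)\ne0$.

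Take $\chi\in C_c^\infty(D)$ equal to $1$ near $z$. There are positive $\varepsilon_l\to0$ with $|v|\le\varepsilon_l$ on $Z_l\cap\operatorname{supp}\chi$. Take $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$$f_l=(\chi v)\circ\Phi_l^{-1},\qquad f_l'=\big(\chi v\,\zeta(v/\varepsilon_l)\big)\circ\Phi_l^{-1}.$$
These two functions agree on $S$. In the chart, $f'_l$ has bounded gradient and is supported in a set whose measure tends to $0$. Therefore
$$\|f_l\|_{W^{a,p}}\le C_a\delta_l^{-a}|Q_l|^{1/p},\qquad \|f_l'\|_{W^{1,p}}=o\big(\delta_l^{-1}|Q_l|^{1/p}\big).$$

Let $F_l=\operatorname{Re}E(f_l|_S)\circ\Phi_l$. By (ii), the functions $(W^l)^\beta F_l$ are bounded in $L^p(D)$ for each $|\beta|\ge1$, and $W_j^lF_l\to0$ in $L^p(D)$. Also $F_l(0)=\chi(0)v(0)=0$.

By uniform spanning and the Sobolev embedding, $F_l$ is bounded in $C^\infty(\overline D)$. Every limit point is annihilated by the $W_j^\infty$, hence is constant, and it vanishes at $0$. So $F_l\to0$ in $C^\infty(\overline D)$.

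Thus $G_l=\chi v-F_l$ vanishes on $Z_l$. For large $l$, the derivative $\partial_eG_l$ has no zero in a fixed ball around $z$. Fix $t>0$ so small that the points $z\pm te$ lie in this ball and $\rho^\infty(z\pm te)>0$.

Since $z\in Z$ and $\rho_l$ changes sign across $Z_l$, there are points $z_l\to z$ with $\rho_l(z_l)<0$. For large $l$, the function $\rho_l$ is positive at both ends of the segment $z_l+[-t,t]e$. So the segment contains two points of $Z_l$. But $G_l$ is strictly monotone on the segment and vanishes on $Z_l$. This is a contradiction. ∎

## 8. Proof of Corollary D

The statement is local, so we may regard a large piece of the plane as part of $M$. Take $\lambda=1$, $L=0$ and $\rho=y-x^2$. Every point has type at most $2$, so Theorem A applies.

Here $d\mu_\delta=3\delta|x|\,dx$. The parabola is an integral curve of $W_1+2W_2$, so the distance along it is comparable to $|x-x'|$. Put
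$$\omega^*(g,\delta_j)^p=\sum_k\inf_{\deg P\le N}\int_{I_{jk}}|g-P|^p\,d\mu_{\delta_j}.$$

The seminorm $\omega^*$ satisfies both estimates in (3.3). For the second, apply Taylor's formula to $x\mapsto h(x,x^2)$, whose $N$-th derivative is $(W_1+2W_2)^Nh$. Then use Lemma 3.1 and (2.1). Hence (3.4) holds for $\omega^*$, and by Lemma 3.2 every trace satisfies (1.2).

Conversely, assume (1.2). Each $X_ix$ is constant, so $x$ is an affine function of $u$ in every chart. Polynomials in $x$ of degree at most $N$ are therefore competitors in $e_N$.

Let $Q=Q((x_0,x_0^2),\delta_j)$. It projects into an interval $I=I_{jk}$, and
$$|Q|\approx\delta_j^2(|x_0|+\delta_j)\approx\mu_{\delta_j}(I).$$
Let $P$ be a best approximation to $g$ in $L^p(I,\mu_{\delta_j})$. By the equivalence of norms on polynomials,
$$\|P\|_{L^p(Q)}\le|Q|^{1/p}\sup_I|P|\lesssim\|P\|_{L^p(I,\mu_{\delta_j})}\le2\|g\|_{L^p(I,\mu_{\delta_j})}.$$
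A $\delta_j$-separated set uses each $I_{jk}$ a bounded number of times. Hence
$$\omega_N(g,\delta_j)\lesssim\omega^*(g,\delta_j)+\delta_j^N\|g\|_{S,1}.$$
Since $N>s$, it follows that $g\in\mathbb B^s_{p,p}$. Theorem A(b) then extends $g$. ∎
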